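\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem*{theorem}{Theorem}
\newtheorem*{lemma}{Lemma}
\newtheorem*{proposition}{Proposition}
\newtheorem*{conjecture}{Conjecture}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Der}{\mathrm{Der}}
\newcommand{\gr}{\mathrm{gr}\,}

\title{Koszul duality in deformation quantization:\\
numerical values of $\hbar$ and the curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}\maketitle

\begin{abstract}
Shoikhet attached to a polynomial Poisson bivector $\alpha$ relations
$x_ix_j-x_jx_i=R_{ij}(\hbar)$, with
$R_{ij}=\hbar\Sym(\alpha_{ij})+O(\hbar^2)$, which have the PBW property over
formal power series. The classical PBW theorem gives two more things: $\hbar$ may
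be replaced by a number, and the relations have no constant terms. We study both.

Suppose that $\alpha$ does not raise some positive weights, for instance that
$\deg\alpha\le2$. We construct relations algebraic in $\hbar$ which define a
Noetherian domain with a PBW basis for every complex $\hbar$ outside an explicit
set. This set meets each finitely generated field in finitely many points. If
$\alpha$ has algebraic coefficients, it contains no rational number.

If $\alpha$ vanishes at the origin, the constant terms can always be made
$O(\hbar^3)$. We prove that this is optimal: for an explicit $\alpha$ in $15$
variables, no PBW relations have constant terms $O(\hbar^4)$. No quantization of
this $\alpha$ has a character lifting the origin, so its Koszul dual is necessarily
curved. This settles the polynomial form of a question of Willwacher.
\end{abstract}

\section{The PBW property for numerical values of $\hbar$}

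\subsection{}
We begin by fixing the terminology. Let $S=\C[x_1,\dots,x_n]$ and
$T=\C\langle x_1,\dots,x_n\rangle$. Let $\alpha$ be a polynomial Poisson bivector,
and put $\alpha_{ij}=\{x_i,x_j\}$. A \emph{quantization} of $\alpha$ is an
associative $\C[[\hbar]]$-bilinear product $\star$ on $S[[\hbar]]$ with
$f\star g=fg+O(\hbar)$ and $f\star g-g\star f=\hbar\{f,g\}+O(\hbar^2)$. The main
theorem of [Sh07] provides relations
\begin{equation}\label{rel}
x_ix_j-x_jx_i=R_{ij},\qquad
R_{ij}=\hbar\Sym(\alpha_{ij})+O(\hbar^2)\in T[[\hbar]],
\end{equation}
such that the quotient of $T[[\hbar]]$ by the closed ideal they generate is a
quantization of $\alpha$. We call any such system \emph{PBW relations} for
$\alpha$. Calaque, Felder and Rossi [CFR] identified the algebra of [Sh07] with the
Kontsevich star-algebra.

We use two results of [K97], normalized so that the first order term of the product
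is $\frac\hbar2\{f,g\}$.
\begin{itemize}
\item[(K1)] The Kontsevich formula attaches a quantization of $\alpha$ to every
formal Poisson bivector $\alpha+\hbar\alpha_1+\cdots$ with polynomial coefficients.
The formula is $GL_n$-equivariant, and it is linear over any coordinate which is a
Casimir. For the bivector $\alpha$ itself, its second order term is symmetric.
\item[(K2)] Every quantization of $\alpha$ is isomorphic to one of these, by a map
equal to the identity modulo $\hbar$. (Here one uses that polydifferential cochains
compute the Hochschild cohomology of $S$.)
\end{itemize}

For an algebraic family of quadratic relations, the formal PBW property implies the
PBW property for all but countably many values of $\hbar$; see [Dr], [PP, Ch.~6],
[Sh14]. The countable set is not specified, and a priori it could contain all nonzero
algebraic numbers. Particular bivectors for which $\hbar$ can be evaluated are
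treated in [BS]. In this section we control the exceptional set for all bivectors of
the following class.

\subsection{Admissible relations}
Give the variables positive integer weights $w_1,\dots,w_n$. We call $\alpha$
\emph{filtered} if each $\alpha_{ij}$ has weight at most $w_i+w_j$. With all $w_i=1$
this means $\deg\alpha\le2$. We say that a filtered $\alpha$ has \emph{diagonal
leading part} if the component of $\alpha_{ij}$ of weight $w_i+w_j$ is a multiple of
$x_ix_j$. An example is the standard quadratic bracket on matrices, where the entry
$(i,j)$ has weight $ij$.

Consider systems $r=(r_{ij})_{i<j}$ of noncommutative polynomials, with $r_{ij}$ of
weight at most $w_i+w_j$. They form a finite-dimensional vector space. Let $A(r)$ be
the quotient of $T$ by the relations $x_ix_j-x_jx_i=r_{ij}$. Let $\tilde A(r)$ be the
graded algebra obtained by adjoining a central generator $x_0$ of weight $1$ and
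homogenizing these relations. Thus $A(r)=\tilde A(r)/(x_0-1)$.

We call $r$ \emph{admissible} if
$$
\dim\tilde A(r)_d\ \ge\ \dim\C[x_0,\dots,x_n]_d\qquad\text{for all }d.
$$
This says that certain minors vanish. So admissibility is a system of polynomial
equations with integer coefficients, and it makes sense over any field. By the Hilbert
basis theorem, finitely many of the equations imply the others.

\subsection{A lemma}
The following lemma is the usual argument for lifting properties from a special
fibre. We will apply it to $p$-adic valuations as well as to the $\hbar$-adic one.

\begin{lemma}
Let $r$ be admissible. Suppose that its coefficients lie in the maximal ideal $\m$ of
a valuation ring $O$ of the field $\C$. Then the monomials $x_1^{a_1}\cdots x_n^{a_n}$
form a basis of $A(r)$, and also of $\gr A(r)$ for the weight filtration. Both algebras
are Noetherian domains of global dimension at most $n$.
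\end{lemma}

\begin{proof}
Put $\kappa=O/\m$. Let $\tilde A_O$ be defined over $O$ by the same homogeneous
relations. Its reduction modulo $\m$ is $\kappa[x_0,\dots,x_n]$. By Nakayama's lemma,
the ordered monomials span each graded component over $O$. By admissibility they are
linearly independent over $\C$. So they form a basis, and $\tilde A(r)$ is free over
$\C[x_0]$. This proves the first claim. It also gives $\gr A(r)=G\otimes_O\C$, where
$G=\tilde A_O/(x_0)$ has free components and $G/\m G=\kappa[x_1,\dots,x_n]$.

The other properties pass from $\gr A(r)$ to $A(r)$, so we prove them for
$G\otimes\C$. Every nonzero element has a scalar multiple in $G\setminus\m G$. Hence
there are no zero divisors.

Let $I$ be a graded one-sided ideal. Each $G_d/(I\cap G_d)$ is finitely generated and
torsion free over a valuation ring, hence free. So the reduction of $I\cap G$ is an
ideal of $\kappa[x_1,\dots,x_n]$ with the same Hilbert function as $I$. Therefore
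ascending chains of graded ideals stop, and $G\otimes\C$ is Noetherian.

Finally, in each weight the reduced bar-complex of $G$ consists of free $O$-modules of
finite rank. The dimensions of its homology over $\C$ are at most those over $\kappa$.
So $\mathrm{Tor}_i^{G\otimes\C}(\C,\C)=0$ for $i>n$, which bounds the global dimension
of a connected graded algebra.
\end{proof}

\subsection{Algebraic relations}
Fix a finitely generated subring $\Lambda\subset\C$ such that the coefficients of
$\alpha$ lie in the algebraic closure $k$ of its field of fractions. If they are
algebraic numbers, we take $\Lambda=\Z$. Let $\bar\Lambda$ be the integral closure of
$\Lambda$ in $\C$.

\begin{proposition}
Let $\alpha$ be filtered. There is an admissible system
$r_{ij}(\tau)=\tau\Sym(\alpha_{ij})+O(\tau^2)$ whose coefficients lie in $k[[\tau]]$
and are algebraic over $k(\tau)$. If $\alpha$ has diagonal leading part, we may require
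that the component of $r_{ij}$ of weight $w_i+w_j$ be
$\mu_{ij}(\tau)(x_ix_j+x_jx_i)$.
\end{proposition}

\begin{proof}
Homogenize $\alpha$ by a Casimir $x_0$, and apply (K1) with parameter $\tau$. We get a
graded $\C[x_0]$-bilinear product on $\bigoplus_d\C[x_0,\dots,x_n]_d[[\tau]]$. By
Nakayama's lemma this algebra is generated by the $x_i$. The commutator of $x_i$ and
$x_j$ differs from the value of the homogenized $\tau\Sym(\alpha_{ij})$ by $\tau^2$
times a $\star$-polynomial of weight $w_i+w_j$. This gives a system $r(\tau)$ over
$\C[[\tau]]$ with the required leading term. It is admissible, because $\tilde A(r)$
maps onto our algebra.

If the leading part is diagonal, then by equivariance the product modulo $x_0$ is
$\Z^n$-graded. So modulo $x_0$ the commutator is a multiple of
$x_i\star x_j+x_j\star x_i$, and $r$ can be chosen of the stated form. This form is a
linear condition on $r$.

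Write $r=\tau\Sym(\alpha)+\tau^2r'$. Our conditions are finitely many polynomial
equations over $k[\tau]$ for $r'$, and they are solvable in $\C[[\tau]]$. By the
Nullstellensatz they are solvable in $k[\tau]/(\tau^M)$ for every $M$. Greenberg's
theorem [Gr] says that a polynomial system over an excellent Henselian discrete
valuation ring has a solution if it has one modulo every power of the maximal ideal.
We apply it to the ring of algebraic power series over $k$.
\end{proof}

\subsection{The choice of the parameter}
We now change the parameter so that Lemma 1.3 applies as often as possible.

The field generated over $k$ by $\tau$ and the coefficients of $r$ is the function
field of a smooth projective curve. Its embedding in $k((\tau))$ defines a point $o$,
at which $\tau$ is a local parameter and $r$ vanishes. By Riemann--Roch there is a
nonconstant function $f$ whose only zero is $o$. Normalize it so that
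$f=\tau^m+O(\tau^{m+1})$, and adjoin $t=f^{1/m}=\tau+O(\tau^2)$ to the field.

On the new curve, $r$ vanishes at \emph{every} zero of $t$. Hence, taking
characteristic polynomials over $k(t)$, each coefficient $y$ of $r$ satisfies an
equation
\begin{equation}\label{monic}
g(t)y^e+c_1(t)y^{e-1}+\dots+c_e(t)=0,\qquad
g,c_\nu\in k[t],\quad g(0)=1,\quad c_\nu(0)=0.
\end{equation}
Clearing denominators, choose a nonzero $N\in\Lambda$ such that, in all these
equations,
\begin{equation}\label{integral}
g(Ns)\in1+s\bar\Lambda[s],\qquad c_\nu(Ns)\in s\bar\Lambda[s].
\end{equation}
Finally, introduce $\hbar$ by
\begin{equation}\label{param}
\frac Nt=\frac1\eps+\frac1{1-\eps}+\eps,\qquad \eps=\frac\hbar N.
\end{equation}
Then $t=\hbar+O(\hbar^2)$. Let $R(\hbar)$ be the system $r$ written as a function of
$\hbar$. Its coefficients are meromorphic functions on a compact Riemann surface over
the $\hbar$-line. A \emph{branch} of $R$ at $a\in\C$ is its value at a point above $a$.
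Every finite branch is admissible.

\subsection{}
Put
$$
E=\{a\in\C\ :\ a/N\text{ and }1-a/N\text{ are both units of }\bar\Lambda\}.
$$

\begin{theorem}
Let $\alpha$ be a filtered Poisson bivector. The
$R_{ij}(\hbar)=\hbar\Sym(\alpha_{ij})+O(\hbar^2)$ constructed above are PBW relations
for $\alpha$. They have weight at most $w_i+w_j$ and are algebraic in $\hbar$.
Moreover:
\begin{itemize}
\item[(i)] For every $a\in\C\setminus E$, each branch $R(a)$ is finite. The algebra
$A(R(a))$ has the ordered monomials as a basis, and it is a Noetherian domain of global
dimension at most $n$.
\item[(ii)] Every finitely generated subfield of $\C$ contains only finitely many
points of $E$. If $\alpha$ has algebraic coefficients, $E$ contains no rational number.
\item[(iii)] If $\alpha$ has diagonal leading part, the conclusion of (i) holds for all
but finitely many $a\in\C$.
\end{itemize}
\end{theorem}

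\begin{proof}
The formal PBW property follows from the first paragraph of the proof of Lemma 1.3,
with $\C[[\hbar]]$ in place of $O$.

(i) Put $\eps=a/N$. If $\eps$ is $0$ or $1$, then $t=0$ and $R(a)=0$. Otherwise let
$\varphi$ be the right-hand side of (\ref{param}). Then
$$
\eps(1-\eps)(\varphi-\eps)=1.
$$
If $\varphi$ belonged to $\bar\Lambda$, this monic cubic equation would show that
$\eps\in\bar\Lambda$, and then that $\eps$ and $1-\eps$ are units. So
$\varphi\notin\bar\Lambda$.

The ring $\bar\Lambda$ is the intersection of the valuation rings of $\C$ containing
$\Lambda$. Hence one of them, $O$, has $s=1/\varphi=t/N$ in its maximal ideal $\m$. By
(\ref{integral}), $g(t)$ is a unit of $O$ and $c_\nu(t)\in\m$. By (\ref{monic}), all
coefficients of $R(a)$ are finite and lie in $\m$. Now apply Lemma 1.3.

(ii) We may assume that the subfield $L$ contains $\Lambda$. The ring
$\bar\Lambda\cap L$ is finitely generated. By Lang's theorem [La], the equation
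$\eps+\eps'=1$ has finitely many solutions in units of a finitely generated domain of
characteristic zero. It has no solutions in units of $\Z$.

(iii) For all but finitely many $a$, every branch is finite and has all
$\mu_{ij}\ne\pm1$. Modulo $x_0$ the relations then read
$(1-\mu_{ij})x_ix_j=(1+\mu_{ij})x_jx_i$. By induction on the weight, the ordered
monomials span $\tilde A(R(a))$. By admissibility they form a basis. So $\gr A(R(a))$
is a skew polynomial ring, which is a Noetherian domain of global dimension $n$.
\end{proof}

The theorem falls short of the following statement, which we can prove only in
case (iii).

\begin{conjecture}
For every filtered $\alpha$, the algebra $\gr A(R(a))$ has the Hilbert series of $S$
for all but finitely many $a\in\C$.
\end{conjecture}

For general bivectors of degree at least $3$, families of this finite kind are not
expected to exist; see [K01, Section 2.5].

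\section{The curvature of the Koszul dual algebra}

\subsection{}
Now let $\alpha$ be any polynomial Poisson bivector vanishing at the origin. In the
construction of [Sh07], the relations are dual to an $A_\infty$-structure on the
exterior algebra, and their constant terms are its curvature [CFR]. For a Lie algebra
they vanish, and the Koszul dual is the Chevalley--Eilenberg complex. One would like to
choose PBW relations without constant terms for every such $\alpha$.

By (K1), the Kontsevich product satisfies $[x_i,x_j]=\hbar\alpha_{ij}+O(\hbar^3)$.
Symmetrized $\star$-monomials agree with the usual monomials modulo $\hbar^2$. So there
are always PBW relations with
\begin{equation}\label{third}
R_{ij}=\hbar\Sym(\alpha_{ij})+O(\hbar^3),
\end{equation}
and their constant terms are $O(\hbar^3)$. This is known; see [PV], [CF].

Donin and Mudrov [DM] asked whether a zero of $\alpha$ lifts to a character of a given
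quantization. Willwacher [W] showed that it need not lift for the Kontsevich product,
even after correcting $\alpha$ by terms which vanish at the origin. He left open the
case of arbitrary corrections. We treat all quantizations of the polynomial algebra.

Two earlier ideas enter. From [W] we take the use of a Casimir as the bracket of two
extra variables. From the theory of generalized Weyl algebras [Ba], [Ho] we take the
fact that a character of a quantized surface $xy=P(z)$ needs two roots of $P$ one step
apart. We tie two such surfaces together, with steps $\hbar$ and $2\hbar$. A vector
field without rational first integrals prevents any deformation from untying them.

The notation of this section is independent of Sections 1.2--1.6.

\subsection{Three commuting vector fields}
Let $C=C_0\otimes C_1\otimes C_2$, where $C_0=\C[s,t]$ and $C_i=\C[z_i]$ for $i=1,2$.
Put
$$
P_i=z_i^2+sz_i+t=(z_i-r_1)(z_i-r_2).
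$$
Thus $C_0$ is the ring of symmetric polynomials in $r_1,r_2$. For a polynomial $b$ in
one variable, define derivations of $C$ by
$$
\xi_0(b)=b(r_1)\partial_{r_1}+b(r_2)\partial_{r_2},\qquad
\xi_i(b)=b(z_i)\partial_{z_i},\qquad
\delta(b)=\xi_0(b)+\xi_1(b)+\xi_2(b).
$$
They commute. The derivation $\delta(b)$ preserves the ideals $(P_i)$, because $z-r$
divides $b(z)-b(r)$. We fix
$$
u(z)=1-z^3
$$
and write $\xi_i=\xi_i(u)$, $\delta=\delta(u)$. Let $\mathfrak a$ be the span of
$\xi_0,\xi_1,\xi_2$. Near a root $a$ of $u$ there is a coordinate $\zeta$ in which
$u\partial_z=u'(a)\zeta\partial_\zeta$. We call it the linearizing coordinate.

\begin{lemma}
\begin{itemize}
\item[(i)] A rational function of $r_1,r_2$ killed by $\xi_0$ is constant.
\item[(ii)] For $i=0,1,2$, the kernel of $\xi_i$ in $C_i$ is $\C$, and its centralizer
in $\Der\,C_i$ is $\C\xi_i$.
\item[(iii)] An $\mathfrak a$-invariant bivector on $\mathrm{Spec}\,C$ which vanishes
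at the origin is zero.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Let $\omega$ be a primitive cube root of $1$. Expand the function as an iterated
Laurent series in the linearizing coordinates at $(r_1,r_2)=(1,\omega)$. The monomial
$\zeta_1^m\zeta_2^l$ has eigenvalue $-3(m+l\omega^2)$, which vanishes only for $m=l=0$.

(ii), (iii) Write an invariant tensor in the commuting rational frame $\xi_1$, $\xi_2$,
$u(r_1)\partial_{r_1}$, $u(r_2)\partial_{r_2}$. By (i), its coefficients are constant.
The tensor is also symmetric in $r_1,r_2$. This gives (ii), and shows that an invariant
bivector lies in $\Lambda^2\mathfrak a$. The fields $\xi_0,\xi_1,\xi_2$ are independent
at the origin, since $u(0)=1$ and $(\xi_0s)(0)=-2$. This gives (iii).
\end{proof}

\subsection{A rigidity lemma}
Put $K=\C[\hbar]/(\hbar^3)$ and $C_K=C\otimes K$.

\begin{lemma}
Let $D_1,D_2,D$ be commuting $K$-linear derivations of $C_K$ lifting
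$\xi_1,\xi_2,\delta$. For $i=1,2$, let $\hat P_i$ be a lift of $P_i$ such that the
ideal $(\hat P_i)$ is stable under $D$ and $D_{3-i}$. Then, after an automorphism of
$C_K$ equal to the identity modulo $\hbar$, we have
\begin{equation}\label{normal}
(\hat P_i)=(P_i),\qquad D\in C_K\,\delta(\hat u),\qquad
D_i\in k_i\,\xi_i(\hat u)+C_K\,\delta(\hat u),
\end{equation}
where $\hat u\in K[z]$ lifts $u$ and $k_1,k_2\in K$ lift $1$.
\end{lemma}

\begin{proof}
Suppose that (\ref{normal}) holds modulo $\hbar^M$, with $M\ge1$, and work modulo
$\hbar^{M+1}$. We may take $\hat P_i=P_i+\hbar^MQ_i$. The derivations $D_1,D_2,D$
differ from derivations of the form (\ref{normal}) by $\hbar^M\eps(\xi_1)$,
$\hbar^M\eps(\xi_2)$, $\hbar^M\eps(\delta)$. This defines a linear map
$\eps\colon\mathfrak a\to\Der\,C$.

We must remove $\eps$ and the $Q_i$. We may change $\eps$ by a map to $C\delta$, change
$Q_i$ by a multiple of $P_i$, and change $\hat u$ and $k_i$ in order $\hbar^M$. We may
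also apply $\exp(\hbar^M\theta)$ with $\theta\in\Der\,C$. This adds $[\theta,V]$ to
$\eps(V)$ and $\theta P_i$ to $Q_i$.

\emph{Step 1: the commutation relations.} Commutators of derivations of the form
(\ref{normal}) lie in $C_K\delta(\hat u)$. So the Chevalley--Eilenberg differential of
$\eps$ is $\gamma\delta$, where $\gamma$ is a $2$-cocycle of $\mathfrak a$ with values
in $C$.

We have $\Der\,C=\bigoplus_l\Der\,C_l\otimes C_i\otimes C_j$, where
$\{i,j,l\}=\{0,1,2\}$. By the K\"unneth formula and Lemma 2.2(ii),
$$
H^2(\mathfrak a,C)=\bigoplus_{i<j}H^1(\xi_i,C_i)\otimes H^1(\xi_j,C_j).
$$
Multiplication by $\delta$ preserves the K\"unneth multidegree. Its $l$-th component is
injective on the summand $(i,j)$, since it is the tensor product with
$0\neq\xi_l\in H^0(\xi_l,\Der\,C_l)$. Hence
$H^2(\mathfrak a,C)\to H^2(\mathfrak a,\Der\,C)$ is injective. So $\gamma$ is exact,
and we may assume that $\eps$ is a cocycle.

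By the K\"unneth formula again, after applying some $\theta$ we have
$\eps(\xi_i)\in\Der\,C_i+\sum_{l\ne i}C_i\xi_l$. Subtracting elements of $C_i\delta$,
we reach
$$
\eps(\xi_1)=a_1+h_1\xi_2,\qquad \eps(\xi_2)=a_2+h_2\xi_1,\qquad
\eps(\xi_0)=a_0+h_0\xi_2,
$$
with $a_i\in\Der\,C_i$ and $h_i\in C_i$. All later changes preserve this form.

\emph{Step 2: the ideals.} Identify $C/(P_i)$ with $\C[z_{3-i},r_1,r_2]$ by $z_i=r_1$.
Then $\xi_iP_i$ becomes $u(r_1)(r_1-r_2)$. Put $\nu_i=Q_i/\xi_iP_i$ in the field of
fractions of this ring.

Let $V$ be $\xi_{3-i}$ or $\delta$, and write $VP_i=gP_i$. Stability of $(\hat P_i)$
gives $\eps(V)P_i+VQ_i-gQ_i\equiv0$ modulo $P_i$. Also
$V(\xi_iP_i)\equiv g\,\xi_iP_i$. Therefore
\begin{equation}\label{nu}
V\nu_i=-\frac{\eps(V)P_i}{\xi_iP_i}.
\end{equation}

For $i=2$ and $V=\xi_1$ this reads $u(z_1)\partial_{z_1}\nu_2=-h_1$. Since $\nu_2$ is
polynomial in $z_1$, the polynomial $u$ divides $h_1$. So $h_1\in\xi_1C_1$, and some
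$\theta\in C_1\xi_2$ removes $h_1$. In the same way we remove $h_2$. By (\ref{nu}),
both $Q_i$ now lie in $\C[r_1,r_2]=C_0r_1\oplus C_0$.

The map $\theta\mapsto\theta P_1=\theta(s)r_1+\theta(t)$ is a bijection from
$\Der\,C_0$ to $\C[r_1,r_2]$. We use it to make $Q_1=0$. Then (\ref{nu}) for $i=1$,
$V=\delta$ gives $(a_0+a_1)P_1\equiv0$. Write $a_1=\xi_1(b)$. The same bijection shows
that $a_0=\xi_0(b)$. Replacing $\hat u$ by $\hat u+\hbar^Mb$, we get $a_0=a_1=0$.

\emph{Step 3: the remaining terms.} Write $a_2=\phi(z_2)\xi_2$ with
$\phi\in u^{-1}\C[z]$. Equation (\ref{nu}) for $i=2$, $V=\delta$ is
\begin{equation}\label{last}
\xi_0\nu_2=-\phi(r_1)-h_0.
\end{equation}
Put $\mu=\nu_2(r_1,r_2)-\nu_2(r_2,r_1)$. Since $h_0$ is symmetric,
$\xi_0\mu=\phi(r_2)-\phi(r_1)$. Expand this identity in the linearizing coordinate at
$r_2=1$ and take the constant term. We get $u\mu_0'=\phi_0-\phi$, where $\mu_0$ is a
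rational function of one variable and $\phi_0\in\C$.

Comparing poles, we see that $u\mu_0$ is a polynomial. So $\mu_0(z_2)\xi_2$ lies in
$\Der\,C_2$, and we use it to make $\phi$ constant. A change of $k_2$ then makes
$\phi=0$, at the cost of adding a constant to $h_0$.

Now $\xi_0\mu=0$. By Lemma 2.2(i) the antisymmetric function $\mu$ is constant, hence
zero. So $\nu_2$ is symmetric. Its denominator divides $u(r_1)(r_1-r_2)$, so by
symmetry it divides $r_1-r_2$. The polynomial $(r_1-r_2)\nu_2$ is antisymmetric, and
therefore $\nu_2\in C_0$.

Finally, $\theta=-\nu_2\xi_2$ removes $Q_2$ and otherwise changes only $h_0$. Then
(\ref{last}) gives $h_0=0$.
\end{proof}

\subsection{The bivector}
On $\C^4$ with coordinates $x,y,z,s$, put $t=xy-z^2-sz$. Define a bivector $\pi$, for
which $s$ is central, by
$$
\{x,z\}=u(z)x,\qquad \{y,z\}=-u(z)y,\qquad \{x,y\}=u(z)(2z+s).
$$
Define a vector field by
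$$
\eta=(1-z^3)\partial_z-(2+s^3-3st)\partial_s-(2z^2-sz+s^2-2t)\,y\partial_y .
$$
Where $x\ne0$ we may use the coordinates $x,z,s,t$. In them,
$$
\pi=x\partial_x\wedge u(z)\partial_z,\qquad \eta=u(z)\partial_z+\xi_0 .
$$
So $\pi$ is Poisson, $s$ and $t$ are Casimirs, and $\eta$ preserves $\pi$ and
$\C[s,t]$.

Take two copies, labelled by $1$ and $2$. Put $f_1=s_1-s_2$ and $f_2=t_1-t_2$. The
field $\eta_1+\eta_2$ is tangent to the diagonal in the space of Casimirs. So we can
choose $G_{ab}\in\C[s_1,t_1,s_2,t_2]$ with $(\eta_1+\eta_2)f_a=\sum_bG_{ab}f_b$.

Add seven variables $X_1,X_2,Y,p,q_5,q_6,q_7$. From now on $S$ is the polynomial ring
in all $15$ variables. Consider the vector fields
\begin{gather*}
E_i=x_i\partial_{x_i}-y_i\partial_{y_i}\ \ (i=1,2),\qquad
E_3=X_1\partial_{X_1}+X_2\partial_{X_2}-Y\partial_Y,\qquad E_4=p\partial_p,\\
E_b=q_b\partial_{q_b}\ \ (b=5,6,7),\qquad
\Delta=\eta_1+\eta_2+\sum_{a,b}G_{ab}X_b\partial_{X_a}.
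\end{gather*}
Choose complex numbers $\lambda_{ab}$, for $1\le a<b\le7$ and $b\ge5$, linearly
independent over $\mathbb Q$. Put
\begin{equation}\label{alpha}
\alpha=\pi_1+2\pi_2+(f_1\partial_{X_1}+f_2\partial_{X_2})\wedge\partial_Y
+(E_3+E_4)\wedge\Delta+\sum\lambda_{ab}E_a\wedge E_b .
\end{equation}

The sum of the first three terms is Poisson, because the $f_a$ are Casimirs. The fields
$E_1,\dots,E_7,\Delta$ commute and preserve this sum. For $\Delta$ this holds because
the $G_{ab}$ are Casimirs and $[\Delta,\sum f_a\partial_{X_a}]=0$. Hence $\alpha$ is
Poisson. It vanishes at the origin.

The fields $E_a$ define a grading $S=\bigoplus_{\mu\in\Z^7}S_\mu$. We denote the
standard basis of $\Z^7$ by $e_1,\dots,e_7$.

\subsection{}
\begin{lemma}
Every quantization of (\ref{alpha}) is isomorphic, by a map equal to the identity
modulo $\hbar$, to one in which the spaces $A_\mu=S_\mu[[\hbar]]$ satisfy
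$A_\mu\star A_\nu\subset A_{\mu+\nu}$.
\end{lemma}

\begin{proof}
By (K1) and (K2), it suffices to show that every formal Poisson deformation of $\alpha$
is gauge equivalent to one of weight zero. In the first term which is not of weight
zero, the components of nonzero weight are cocycles for $[\alpha,-]$. So we need to show
that a nonzero $2$-cocycle $\beta$ of weight $\mu\ne0$ is exact.

For $b\ge5$ we have $\{q_b,-\}=q_bH_b$. Here $H_b$ is a combination of the $E_a$ with
$a\ne b$, whose coefficients are independent over $\mathbb Q$. So $H_b$ acts on $\beta$
by a nonzero scalar unless $\mu\in\Z e_b$.

Since $\beta$ is a polynomial bivector, at most two of $\mu_5,\mu_6,\mu_7$ are negative.
Hence there is $b\ge5$ with $\mu_b\ge0$ and $\mu\notin\Z e_b$. Every term of $\beta$
containing $\partial_{q_b}$ is then divisible by $q_b$, so the vector field
$[\log q_b,\beta]$ is polynomial. The Jacobi identity gives
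$[\alpha,[\log q_b,\beta]]=\pm[H_b,\beta]$, a nonzero multiple of $\beta$.
\end{proof}

\subsection{Reduction to four variables}
Let $A$ be a quantization as in Lemma 2.5. We write its product by juxtaposition, and
put $\langle a,b\rangle=\hbar^{-1}(ab-ba)$. The algebra $A_0$ is complete, and it is
Noetherian because it deforms
$$
S_0=\C[z_1,s_1,t_1,z_2,s_2,t_2,X_1Y,X_2Y].
$$
Put $A_\pm=A_{\pm e_3}$. By completeness, $A_+=A_0X_1+A_0X_2$ and $A_-=A_0Y$. Define
$$
J=A_-A_++\langle A_+,A_-\rangle\subset A_0 .
$$

\begin{lemma}
$J$ is a two-sided ideal. The algebra $B=A_0/J$ is complete and has no
$\hbar$-torsion, and $B/\hbar B=C$.
\end{lemma}

\begin{proof}
The identity $a\langle v,w\rangle=\langle av,w\rangle-\langle a,w\rangle v$ shows that
$J$ is a left ideal. The Leibniz and Jacobi identities give
$\langle A_0,J\rangle\subset J$, so $J$ is two-sided. It is finitely generated and
closed, since $A_0$ is complete and Noetherian.

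Let $J'$ be the left ideal generated by the four elements $YX_a$ and
$\langle X_a,Y\rangle$, which we call $g_1,\dots,g_4$. For $b,c\in A_0$ and $X=X_a$ we
have
\begin{align*}
(cY)(bX)&=cb\,YX+\hbar\,c\langle Y,b\rangle X,\\
\langle bX,cY\rangle&=bc\langle X,Y\rangle+b\langle X,c\rangle Y+\langle b,cY\rangle X.
\end{align*}
Also $A_+A_-\subset A_-A_++\hbar J$. Together these give $J=J'+\hbar J$. By Nakayama's
lemma, $J=J'$.

We have $\{X_a,Y\}=f_a+\sum_bG_{ab}X_bY$. So modulo $\hbar$ the $g_k$ form a regular
sequence in $S_0$, with quotient $C$. Suppose that $\sum a_kg_k\in\hbar A_0$. By
exactness of the Koszul complex, $a_k\equiv\sum_lb_{kl}g_l$ modulo $\hbar$, with
$b_{kl}=-b_{lk}$. Hence
$$
\sum a_kg_k\ \in\ \hbar\sum_{k<l}b_{kl}\langle g_l,g_k\rangle+\hbar J\ =\ \hbar J.
$$
Thus $J\cap\hbar A_0=\hbar J$, and $B$ has no $\hbar$-torsion.
\end{proof}

Let $v$ be one of $x_1,x_2,p$, and let $e_j$ be its weight. If $\mu_j=0$, then
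$S_{\mu+e_j}=vS_\mu$, so $vA_\mu=A_{\mu+e_j}=A_\mu v$. Therefore the formula
$va=\sigma_v(a)v$ defines a graded automorphism $\sigma_v$ of
$\bigoplus_{\mu_j=0}A_\mu$. It equals the identity modulo $\hbar$. It preserves $J$, and
so acts on $B$. On $B$ we write
$$
\sigma_{x_1}=e^{\hbar D_1},\qquad \sigma_{x_2}=e^{2\hbar D_2},\qquad
\sigma_p=e^{\hbar D}.
$$
Since $\sigma_v(a)=a+\hbar\{v,a\}/v+O(\hbar^2)$, the derivations $D_1,D_2,D$ lift
$\xi_1,\xi_2,\delta$. We record two more properties.

\begin{itemize}
\item[(a)] Two of the elements $x_1,x_2,p$ satisfy $vv'=\gamma\,v'v$ with
$\gamma\in1+\hbar A_0$. So $\sigma_v$ and $\sigma_{v'}$ commute up to conjugation by
$\gamma$.
\item[(b)] Let $\hat P_i\in B$ be the class of $x_iy_i$. It lifts $P_i$, and
$\sigma_{x_i}^{-1}\hat P_i$ is the class of $y_ix_i$. The ideal $B\hat P_i$ is the image
of $A_{e_i}A_{-e_i}$, so it is stable under $\sigma_v$ for $v\ne x_i$. It is closed, and
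the quotient by it has no $\hbar$-torsion because $C$ is a domain. Hence it is stable
under $D$ and $D_{3-i}$.
\end{itemize}

\subsection{}
\begin{theorem}
The Poisson bivector (\ref{alpha}) on $\C^{15}$ vanishes at the origin, and no
quantization of it has a $\C[[\hbar]]$-algebra homomorphism to $\C[\hbar]/(\hbar^4)$
lifting evaluation at the origin.

In particular, in any PBW relations for (\ref{alpha}), some $R_{ij}$ has a constant term
which is nonzero modulo $\hbar^4$. So the bound $O(\hbar^3)$ for the constant terms,
given by (\ref{third}), is optimal.
\end{theorem}

\begin{proof}
If all constant terms were $O(\hbar^4)$, sending the generators to zero would define
such a homomorphism. So it suffices to prove the first claim.

Suppose that the homomorphism exists. We may take $A$ as in Lemma 2.5. Let
$\chi\colon A\to K$ be the reduction of the homomorphism modulo $\hbar^3$. Commutators
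are killed modulo $\hbar^4$, so
\begin{equation}\label{kill}
\chi(\langle a,b\rangle)=0\qquad\text{for all }a,b\in A.
\end{equation}

\emph{Step 1: $\chi$ descends to $B$.} For $a\in S_\mu$, formula (\ref{alpha}) gives
$$
\{a,z_1\}=(\mu_1+\mu_3+\mu_4)\,u(z_1)a,\qquad
\{a,z_2\}=(2\mu_2+\mu_3+\mu_4)\,u(z_2)a.
$$
The elements $\chi(u(z_i))$ are units of $K$. So for $\mu=\pm e_1,\pm e_2,\pm e_3$,
equation (\ref{kill}) gives $\chi(A_\mu)\subset\hbar\chi(A_\mu)$, that is,
$\chi(A_\mu)=0$. Hence $\chi(J)=0$. Moreover, on $B$ we have
\begin{equation}\label{two}
\chi(\hat P_i)=0,\qquad \chi(\nabla_i\hat P_i)=0,\qquad
\text{where }\nabla_i=\hbar^{-1}(1-\sigma_{x_i}^{-1}),
\end{equation}
because $\nabla_i\hat P_i$ is the class of $\langle x_i,y_i\rangle$.

\emph{Step 2: $\langle B,B\rangle\subset\hbar^3B$.} Suppose that
$\langle B,B\rangle\subset\hbar^kB$ with $0\le k\le2$. Then $\hbar^{-k}\langle-,-\rangle$
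reduces to a bivector on $\mathrm{Spec}\,C$. It is $\mathfrak a$-invariant, since
$D_1,D_2,D$ are derivations of $B$. It vanishes at the origin by (\ref{kill}). By Lemma
2.2(iii) it is zero, so we may increase $k$.

Thus $B/\hbar^3B$ is commutative. Lifting the coordinates, we identify it with $C_K$.
Conjugation by an element of $1+\hbar B$ is now the identity modulo $\hbar^5$. By (a),
the $\sigma_v$ commute modulo $\hbar^5$, so $D_1,D_2,D$ commute modulo $\hbar^3$. By
(b), Lemma 2.3 applies, and we may assume (\ref{normal}).

\emph{Step 3: the contradiction.} The homomorphism $\chi$, the derivations and the
operators $\nabla_i$ extend to $K[[z_1,z_2,s,t]]$. We have
$\nabla_i(ab)=\nabla_i(a)b+\sigma_{x_i}^{-1}(a)\nabla_i(b)$. So (\ref{two}) holds for
every multiple of $\hat P_i$ in this ring. Put
$$
F(z)=\int_0^z\frac{dz}{\hat u(z)},\qquad
a_i=F(z_i)-\frac{F(r_1)+F(r_2)}2,\qquad c=\frac{(F(r_1)-F(r_2))^2}4 .
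$$
The series $a_i$ and $c$ are symmetric in $r_1,r_2$, so they lie in our ring. The
element
$$
a_i^2-c=(F(z_i)-F(r_1))(F(z_i)-F(r_2))
$$
is a multiple of $P_i$, hence of $\hat P_i$.

The derivation $\delta(\hat u)$ kills $a_i$ and $c$. So (\ref{normal}) gives
$D_ia_i=k_i$ and $D_ic=0$. Put $\ell_1=k_1$ and $\ell_2=2k_2$. Then
$$
\nabla_i(a_i^2-c)=2\ell_ia_i-\hbar\ell_i^2 .
$$
By (\ref{two}), $\chi(a_i)=\hbar\ell_i/2$ and $\chi(c)=\chi(a_i)^2$. For $i=1$ we get
$\chi(c)=\hbar^2/4$ in $K$. For $i=2$ we get $\chi(c)=\hbar^2$. This is a contradiction.
\end{proof}

\begin{remark}
The obstruction is global and algebraic. Lemma 2.2(i) fails for power series at the
origin, where $c$ is a first integral. We do not know whether every holomorphic or
formal germ of a Poisson bivector vanishing at the origin has a quantization with a
character.
\end{remark}

\end{document}
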